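\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ev}{\epsilon_v}
\newcommand{\el}{\epsilon_\lambda}
\DeclareMathOperator{\artanh}{artanh}

\title{An elementary proof of the stable limit cycle\\ in two-task motivation dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that the two-task motivation dynamics of Reverdy and Koditschek have a stable limit cycle when the stop signal $\sigma$ exceeds $6$ and the value feedback is sufficiently strong and fast. The original proof uses geometric singular perturbation theory and assumes a numerically supported conjecture about a Floquet multiplier. Ours needs neither. An explicit Dulac function proves the conjecture for every $\sigma>6$. One Gronwall estimate, applied to the dynamics and then to their linearization, carries the cycle from the plane to the full six-dimensional system, with no restriction on the ratio of the two small parameters.
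\end{abstract}

\section{Introduction}\label{sec:intro}

This paper concerns a robot that must return repeatedly to each of two goal locations. In the controller of Reverdy and Koditschek \cite{RK}, each goal has a value that rises while the robot is far from it. The values drive a decision model taken from the study of honeybee swarms \cite{Pais,Seeley}, and the state of that model steers the robot. A reliable patrol is then a stable limit cycle of the closed loop.

The main theorem of \cite{RK} provides such a cycle when $\sigma>6$ and two parameters, an inverse gain $\ev$ and a time constant $\el$, are small. Its proof has four steps. Five lemmas and LaSalle's theorem for nonautonomous systems remove one coordinate. The Poincar\'e--Bendixson theorem gives a periodic orbit of a planar limit system. That orbit is conjectured to be hyperbolic and attracting, on the evidence of a computation at $\sigma=8$. Finally, two theorems of Fenichel \cite[Theorems 13.1 and 13.2]{Fen} continue it to the full system along each ray $\el=\ell\ev$. Later work treats a Hopf bifurcation in a related model \cite{Rev}, tasks that are themselves periodic \cite{TR}, and physical experiments \cite{RVK}. We know of no other proof of the theorem, and of no proof of the conjecture.

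Our argument draws on several earlier ones. The slow and fast variables, the planar system, and the use of the Poincar\'e--Bendixson theorem are from \cite{RK}. The Dulac function adapts the radial comparison of Sansone and Massera \cite{Mas,SV}, in the infinitesimal form found in \cite{Che,GG,GS}; what is new is the choice of function for this system. The perturbation estimate is a simple case of Tikhonov's theorem \cite{Tik} with several parameters, a setting studied in \cite{KK}, and we prove it in full. Continuation of periodic orbits under singular perturbation goes back to \cite{Ano,FW}.

We make two contributions. The first is a shorter route from the plane to six dimensions. The fast variables form a cascade, so a differential inequality in the maximum norm controls them, and their variational equation is again a cascade. This replaces both the preliminary reduction and the invariant manifold theory. The second is a proof of the conjecture that can be checked by hand. A reader who grants hyperbolicity, as \cite{RK} does, may skip Lemma~\ref{lem:floquet} and the appendix.

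Section~\ref{sec:model} states the model and the theorem. Section~\ref{sec:planar} analyzes the planar limit, Section~\ref{sec:persist} proves the theorem, and Section~\ref{sec:conclusion} concludes.

\section{Model and Formal Result}\label{sec:model}

\subsection{Model}
The robot is at $(x_1,x_2)\in\bbR^2$ and the goals are at $(\pm1,0)$. Its distances from them are measured by
\[
\varphi_1=\tfrac12\bigl((x_1-1)^2+x_2^2\bigr),\qquad
\varphi_2=\tfrac12\bigl((x_1+1)^2+x_2^2\bigr).
\]
Task $i\in\{1,2\}$ has a motivation $m_i\ge0$ and a value $v_i>0$, and $m_U=1-m_1-m_2\ge0$ is the undecided motivation. The parameters are the stop signal $\sigma$, the gain $v^*=1/\ev$, and the rate $\lambda=1/\el$. The dynamics are
\begin{equation}\label{eq:full}
\begin{aligned}
\dot x_1&=m_1-m_2-(m_1+m_2)x_1,\\
\dot x_2&=-(m_1+m_2)x_2,\\
\dot m_i&=v_i(1+m_i)m_U/\ev-\ev m_i/v_i-\sigma m_1m_2,\\
\el\dot v_i&=\varphi_i-v_i .
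\end{aligned}
\end{equation}
The mean-difference system of \cite{RK} is \eqref{eq:full} after a linear change of coordinates.

\subsection{Formal result}
By a \emph{stable limit cycle} we mean a nonconstant periodic orbit whose Floquet multipliers, apart from one simple multiplier $1$, lie strictly inside the unit circle. Such an orbit is orbitally asymptotically stable, with asymptotic phase \cite[Chapter 13]{CL}.

\begin{theorem}\label{thm:main}
For every $\sigma>6$ there is $\epsilon_0>0$ such that \eqref{eq:full} has a stable limit cycle whenever $0<\ev<\epsilon_0$ and $0<\el<\epsilon_0$. Equivalently, for each fixed $\lambda>1/\epsilon_0$ it has a stable limit cycle for all $v^*>1/\epsilon_0$.
\end{theorem}

\begin{remark}\label{rem:scope}
The statement in \cite{RK} also offers a version with $\lambda$ fixed as an equivalent form, but does not write the lower bound on $\lambda$ that makes it equivalent. A corollary there asserts the conclusion with no such bound. We do not prove that stronger assertion. It does not follow from the argument of \cite{RK} either: the threshold obtained on the ray $\el=\ell\ev$ depends on $\ell$, and $\ell\to\infty$ when $\lambda$ is fixed and $v^*\to\infty$. Theorem~\ref{thm:main} covers all of these rays with a single $\epsilon_0$.
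\end{remark}

\section{The planar limit cycle in the limit $\ev,\el\to0$}\label{sec:planar}

\subsection{Slow and fast variables}
Following \cite{RK}, put $u=m_1-m_2$ and $y=m_U/\ev$, so that $m_{1,2}=(1-\ev y\pm u)/2$. Then \eqref{eq:full} becomes
\begin{equation}\label{eq:slowfast}
\begin{aligned}
\dot x_1&=u-(1-\ev y)x_1,\\
\dot x_2&=-(1-\ev y)x_2,\\
\dot u&=y\bigl[v_1(1+m_1)-v_2(1+m_2)\bigr]-\ev(m_1/v_1-m_2/v_2),\\
\el\dot v_i&=\varphi_i-v_i,\\
\ev\dot y&=2\sigma m_1m_2-y\bigl[v_1(1+m_1)+v_2(1+m_2)\bigr]+\ev(m_1/v_1+m_2/v_2).
\end{aligned}
\end{equation}
The right sides are smooth in the state and in $\ev\in\bbR$ wherever $v_1,v_2>0$. The slow variables are $p=(x_1,x_2,u)$, which we take in $\Omega=(-1,1)\times\bbR\times(-1,1)$. The fast variables are $q=(v_1,v_2,y)$. At $\ev=\el=0$ the fast equations give
\begin{equation}\label{eq:h}
q=h(p):=\Bigl(\varphi_1,\ \varphi_2,\ \frac{\sigma(1-u^2)}{(3+u)\varphi_1+(3-u)\varphi_2}\Bigr),
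\end{equation}
whose entries are positive on $\Omega$. Substituting this in the slow equations gives the \emph{reduced system}, in which $\dot x_2=-x_2$. On its invariant plane $x_2=0$, with $x=x_1$ and $\kappa=\sigma/2$, it reads\footnote{The denominator of the planar system displayed in \cite{RK} lacks a factor $u$. The formula for the slow manifold there agrees with ours.}
\begin{equation}\label{eq:planar}
\dot x=u-x,\qquad \dot u=\kappa(1-u^2)G(x,u),
\end{equation}
where
\[
G=\frac{(1+x^2)u-6x}{R},\qquad R=3(1+x^2)-2xu .
\]
We study \eqref{eq:planar} on the open square $\cX=(-1,1)^2$. Note that $R>0$ on its closure.

\subsection{Existence of a periodic orbit}
We use two standard facts about smooth planar flows \cite[Chapter 16]{CL}. A nonempty compact $\omega$-limit set without equilibria is a periodic orbit (the Poincar\'e--Bendixson theorem), and a periodic orbit in a simply connected domain surrounds an equilibrium.

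\begin{lemma}\label{lem:exist}
If $\sigma>6$, then \eqref{eq:planar} has a periodic orbit in $\cX$.
\end{lemma}

\begin{proof}
The function $W=\artanh u-\sigma x$ satisfies $\dot W=\kappa\bigl(G-2(u-x)\bigr)$. This expression is odd in $(x,u)$ and continuous on the closed square. On the edge $u=1$ it is at most $-\kappa$, because there $R>2(1-x)$ and
\[
G+1=4(1-x)^2/R\le2(1-x).
\]
Hence $|W|$ decreases whenever it is large. Along any forward orbit in $\cX$ we therefore have $|u|\le u_*$ for some $u_*<1$, and then $|x|\le\max\{|x(0)|,u_*\}$. So the orbit stays in a compact subset of $\cX$.

At an equilibrium in $\cX$ we have $u=x$ and $x(x^2-5)=0$, so the origin is the only one. The Jacobian there is $\left[\begin{smallmatrix}-1&1\\-\sigma&\sigma/6\end{smallmatrix}\right]$, with trace $\sigma/6-1>0$ and determinant $5\sigma/6>0$. Thus the origin is a source and lies in the $\omega$-limit set of no other point. Each of those limit sets is a periodic orbit.
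\end{proof}

\subsection{Hyperbolicity of the periodic orbit}
The case $\sigma=8$ of the next lemma is the conjecture of \cite[Section 6]{RK}. Massera's method compares the flow with the radial field. We compare it with a slightly bent radial field, and the function $V$ below is the determinant of the two.

\begin{lemma}\label{lem:floquet}
Every periodic orbit of \eqref{eq:planar} in $\cX$ has multipliers $1$ and $\rho$ with $0<\rho<1$.
\end{lemma}

\begin{proof}
In the coordinates $(x,\artanh u)$ the vector field is $(u-x,\kappa G)$, and its divergence is $\theta=-1+\kappa(1-u^2)G_u$. By Liouville's formula $\rho=\exp\int_0^T\theta\,dt$, where $T$ is the period. Put
\[
b(u)=-\frac{\log(1-u^2)}{u}=\sum_{n\ge0}\frac{u^{2n+1}}{n+1},\qquad
B(u)=\sum_{n\ge1}\frac{u^{2n}}{n(n+1)}\ \ge\ \frac{u^2}{2}.
\]
Comparing coefficients gives $(1-u^2)b=u(1-B)$ and $(1-u^2)b'=1+B$. Define
\[
V=(u-x)\,b(u)-\kappa xG .
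\]
Differentiation, written out in Appendix~\ref{app}, gives
\begin{equation}\label{eq:dulac}
\dot V-\theta V=\kappa M/R^2,\qquad M=BJ-4x(u-x)(u-3x)^2,
\end{equation}
where the polynomial $J$ has the two forms
\begin{align}
J&=(3-4x^2+5x^4)u^2-6xu(1+x^2)^2+18x^2(1+x^2)\label{eq:J1}\\
&=2(u-3x)^2+\bigl((1-2x^2)^2+x^4\bigr)u^2+6xu(1-x^2)^2+6x^4(3-2xu).\label{eq:J2}
\end{align}

We claim that $M\ge0$ on $\cX$. If $xu\le0$, then $J\ge0$ by \eqref{eq:J1} and $x(u-x)\le0$, so both terms of $M$ are nonnegative. If $xu\ge0$, then $J\ge2(u-3x)^2$ by \eqref{eq:J2}, and so
\[
M\ge\bigl(u^2-4x(u-x)\bigr)(u-3x)^2=(u-2x)^2(u-3x)^2\ge0 .
\]

The orbit surrounds the origin, so we may start it at a point with $u=0$ and $x\ne0$. There $V=\sigma x^2/(1+x^2)>0$ and $M=36x^4>0$. By \eqref{eq:dulac}, the function $V(t)\exp(-\int_0^t\theta)$ is nondecreasing, and it increases strictly near $t=0$. Since $V(T)=V(0)$, we get $V(0)/\rho>V(0)>0$. Hence $\rho<1$.
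\end{proof}

\section{Persistence of the cycle for small positive $\ev,\el$}\label{sec:persist}

\subsection{Convergence of the flow and its derivative}
All norms in this section are maximum norms. Consider a system
\begin{equation}\label{eq:general}
\dot p=f(p,q,\epsilon),\qquad \epsilon_i\dot q_i=g_i(p,q,\epsilon)\quad(1\le i\le n),
\end{equation}
with positive parameters $\epsilon=(\epsilon_1,\dots,\epsilon_n)$. Let $h\colon\Omega\to\bbR^n$ be smooth on an open set $\Omega\subset\bbR^k$, and let $f,g$ be smooth near the set of points $(p,h(p),0)$. We call \eqref{eq:general} a \emph{cascade} if, for every $p\in\Omega$, we have $g(p,h(p),0)=0$ and the matrix
\[
A(p)=D_qg(p,h(p),0)
\]
is lower triangular with negative diagonal entries. Write $\Phi^\epsilon_t$ for the flow of \eqref{eq:general} and $\psi_t$ for that of the reduced system $\dot p=f(p,h(p),0)$. For $z=(p,q)$ put
\[
\Phi^0_t(z)=\bigl(\psi_t(p),\,h(\psi_t(p))\bigr).
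\]

\begin{lemma}\label{lem:cascade}
Let \eqref{eq:general} be a cascade, let $0<t_1<t_2$, and suppose $\psi_t(p_0)\in\Omega$ is defined for $0\le t\le t_2$. Then $z_0=(p_0,h(p_0))$ has a neighborhood $U$ such that, as $|\epsilon|\to0$,
\[
\text{\rm(i)}\ \ \Phi^\epsilon_t(z)\to\Phi^0_t(z),\qquad\qquad
\text{\rm(ii)}\ \ D\Phi^\epsilon_t(z)\to D\Phi^0_t(z),
\]
uniformly for $z\in U$ and $t\in[t_1,t_2]$.
\end{lemma}

\begin{proof}
(i) Let $K\subset\Omega$ be a compact neighborhood of the arc $\{\psi_t(p_0):0\le t\le t_2\}$. Rescaling each $q_i$ by $\alpha^i$ multiplies $A_{ij}$ by $\alpha^{i-j}$. Taking $\alpha>0$ small, we may therefore assume that, for some $c>0$ and all $i$,
\[
A_{ii}+\sum_{j\ne i}|A_{ij}|\le-3c\quad\text{on }K .
\]
Put $r=q-h(p)$. For $p\in K$ and small $r$ and $\epsilon$, Taylor's formula gives
\[
\epsilon_i\dot r_i=g_i-\epsilon_i\,Dh_i\,f=(A(p)r)_i+O(|r|^2+|\epsilon|).
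\]
Choose $\delta$ small and $C$ large, independently of $\epsilon$, so that the error term is at most $2c|r|$ in the range $C|\epsilon|\le|r|\le\delta$. In that range every index with $|r_i|=|r|$ satisfies $\epsilon_i\frac{d}{dt}|r_i|\le-c|r|$. Since $\epsilon_i\le|\epsilon|$, the right derivative of $|r|$ is then at most $-c|r|/|\epsilon|$. Hence, if $|r(0)|<\delta$ and $C|\epsilon|<\delta$,
\begin{equation}\label{eq:layer}
|r(t)|\le\max\bigl\{\delta e^{-ct/|\epsilon|},\ C|\epsilon|\bigr\}
\end{equation}
for as long as $p$ stays in $K$.

For such $t\le t_2$ it follows that $\int_0^t|r|=O(|\epsilon|)$. As $\dot p=f(p,h(p),0)+O(|r|+|\epsilon|)$, Gronwall's inequality gives
\begin{equation}\label{eq:gronwall}
|p(t)-\psi_t(p(0))|=O(|\epsilon|).
\end{equation}
For $p(0)$ near $p_0$, the points $\psi_t(p(0))$, $0\le t\le t_2$, stay a fixed distance from the complement of $K$. So for small $\epsilon$ the solution $p$ cannot leave $K$ by time $t_2$. Now \eqref{eq:layer} and \eqref{eq:gronwall} prove (i).

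(ii) Adjoin to \eqref{eq:general} its variational equation
\[
\dot\xi=D_pf\,\xi+D_qf\,\eta,\qquad \epsilon_i\dot\eta_i=D_pg_i\,\xi+D_qg_i\,\eta ,
\]
and regard $(p,\xi)$ as slow and $(q,\eta)$ as fast. Differentiating $g(p,h(p),0)=0$ shows that, at $\epsilon=0$, the fast right sides vanish when $(q,\eta)=(h(p),Dh(p)\xi)$. Their Jacobian with respect to $(q,\eta)$ there is $\left[\begin{smallmatrix}A&0\\ *&A\end{smallmatrix}\right]$. So the enlarged system is again a cascade. Writing $Z=(\xi,\eta)$, its flow is
\[
(z,Z)\mapsto\bigl(\Phi^\epsilon_t(z),\,D\Phi^\epsilon_t(z)Z\bigr),
\]
and by the chain rule its limit map is the same expression with $\Phi^0_t$. Part (i), applied at $(z_0,0)$, gives $D\Phi^\epsilon_t(z)Z\to D\Phi^0_t(z)Z$ uniformly for $z$ near $z_0$, $Z$ in a small ball about $0$, and $t\in[t_1,t_2]$. By linearity in $Z$ this is (ii).
\end{proof}

\subsection{The limit cycle of the full system}

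\begin{proof}[Proof of Theorem~\ref{thm:main}]
System \eqref{eq:slowfast} is a cascade with $\epsilon=(\el,\el,\ev)$ and $h$ as in \eqref{eq:h}. Indeed, $A$ is lower triangular with diagonal entries
\[
-1,\qquad-1,\qquad-\tfrac12\bigl[(3+u)\varphi_1+(3-u)\varphi_2\bigr].
\]
By Lemma~\ref{lem:exist} the reduced system has a periodic orbit $\gamma\subset\Omega$ in the plane $x_2=0$. Let $T$ be its period, choose $p_0\in\gamma$, and apply Lemma~\ref{lem:cascade} with $[t_1,t_2]=[T/2,2T]$.

The matrix $L=D\Phi^0_T(z_0)$ has eigenvalues
\begin{equation}\label{eq:spectrum}
1,\quad\rho,\quad e^{-T},\quad0,\quad0,\quad0 .
\end{equation}
The first two come from Lemma~\ref{lem:floquet} and the third from $\dot x_2=-x_2$. The last three arise because $\Phi^0_T$ does not depend on $q$. In particular the eigenvalue $1$ is simple. Its eigenvector is the velocity $\zeta=\partial_t\Phi^0_t(z_0)|_{t=T}$. If $E$ is the range of $L-I$, then $\bbR^6=E\oplus\bbR\zeta$ and $L-I$ is invertible on $E$.

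\emph{Existence.} For $z\in U\cap(z_0+E)$ and $t\in[T/2,2T]$ put $F_\epsilon(z,t)=\Phi^\epsilon_t(z)-z$. The map $F_0$ vanishes at $(z_0,T)$. Its derivative there, $(Z,\tau)\mapsto(L-I)Z+\tau\zeta$, is an isomorphism from $E\times\bbR$ to $\bbR^6$. So $F_0$ has a continuous local inverse $\Psi$ on a closed ball $\cB$ about $0$, with $\Psi(0)=(z_0,T)$. By Lemma~\ref{lem:cascade}(i), the continuous map
\[
w\mapsto w-F_\epsilon(\Psi(w))=(F_0-F_\epsilon)(\Psi(w))
\]
tends to $0$ uniformly on $\cB$. For small $\epsilon$ it therefore sends $\cB$ into itself, and by Brouwer's theorem it has a fixed point $w_\epsilon$. Necessarily $w_\epsilon\to0$. Thus $(z_\epsilon,T_\epsilon)=\Psi(w_\epsilon)$ satisfies
\[
\Phi^\epsilon_{T_\epsilon}(z_\epsilon)=z_\epsilon,\qquad (z_\epsilon,T_\epsilon)\to(z_0,T).
\]
For small $\epsilon$ the interval $[T/2,2T]$ contains a full period, so by (i) these orbits converge to the curve $\{(p,h(p)):p\in\gamma\}$. Hence they are nonconstant. On that curve $v_1,v_2,y$ and $1\pm u$ are bounded below by a positive constant. So $v_i$, $m_i$ and $m_U$ are positive on the orbits, which therefore lie in the state space of \eqref{eq:full}.

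\emph{Stability.} By Lemma~\ref{lem:cascade}(ii), the monodromy matrix $D\Phi^\epsilon_{T_\epsilon}(z_\epsilon)$ tends to $L$. By \eqref{eq:spectrum}, five of its eigenvalues lie strictly inside the unit circle once $|\epsilon|=\max\{\ev,\el\}$ is small. The sixth is the multiplier $1$ that every nonconstant periodic orbit has.
\end{proof}

\section{Conclusion}\label{sec:conclusion}
The stable patrol of \cite{RK} follows from two features of the model. The function $M$ in \eqref{eq:dulac} is nonnegative and does not involve $\sigma$, so one inequality gives hyperbolicity for all $\sigma>6$. The fast equations are triangular, so one estimate gives persistence for all ratios $\el/\ev$.

The case of an arbitrary fixed $\lambda$ (Remark~\ref{rem:scope}) is left open. There the values remain slow as $\ev\to0$, and the reduced system on $x_2=0$ is four-dimensional. Section~\ref{sec:persist} applies to any stable limit cycle of that system, but the planar methods of Section~\ref{sec:planar} do not supply one.

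\appendix
\section{Derivative of the function $V$}\label{app}
We verify \eqref{eq:dulac}. For a function $H$ on $\cX$ write $\cL H=\dot H-\theta H$. Using \eqref{eq:planar} and the two identities for $b$, we find
\begin{align*}
\cL\bigl((u-x)b\bigr)&=\kappa(1+B)(u-x)G+\kappa u(1-B)\bigl(G-(u-x)G_u\bigr),\\
\cL(xG)&=uG+x(u-x)G_x .
\end{align*}
Therefore
\begin{equation}\label{eq:LV}
\cL V/\kappa=(u-x)\bigl[G-xG_x-uG_u\bigr]+B\bigl[u(u-x)G_u-xG\bigr].
\end{equation}
The definition of $G$ gives
\begin{align*}
R^2G&=3u(1+6x^2+x^4)-2x(1+x^2)(9+u^2),\\
R^2G_x&=-2(1-x^2)(9-u^2),\\
R^2G_u&=3(1-x^2)^2 .
\end{align*}
Multiplied by $R^2$, the first bracket in \eqref{eq:LV} is
\[
24x^2u-36x^3-4xu^2=-4x(u-3x)^2 ,
\]
and the second is
\[
\bigl(3(1-x^2)^2+2x^2(1+x^2)\bigr)u^2-6xu(1+x^2)^2+18x^2(1+x^2),
\]
which is \eqref{eq:J1}. This proves \eqref{eq:dulac}. Finally,
\[
J-2(u-3x)^2=(1-4x^2+5x^4)u^2+6xu(1-2x^2-x^4)+18x^4 ,
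\]
and writing $1-2x^2-x^4=(1-x^2)^2-2x^4$ gives \eqref{eq:J2}.

\begin{thebibliography}{99}

\bibitem{Ano} D.~V. Anosov, \emph{On limit cycles in systems of differential equations with a small parameter in the highest derivatives}, Mat. Sb., 50(92) (1960), pp.~299--334.

\bibitem{Che} L.~A. Cherkas, \emph{Dulac function for polynomial autonomous systems on a plane}, Differential Equations, 33 (1997), pp.~692--701.

\bibitem{CL} E.~A. Coddington and N.~Levinson, \emph{Theory of Ordinary Differential Equations}, McGraw-Hill, 1955.

\bibitem{Fen} N.~Fenichel, \emph{Geometric singular perturbation theory for ordinary differential equations}, J. Differential Equations, 31 (1979), pp.~53--98.

\bibitem{FW} K.~O. Friedrichs and W.~R. Wasow, \emph{Singular perturbations of non-linear oscillations}, Duke Math. J., 13 (1946), pp.~367--381.

\bibitem{GG} A.~Gasull and H.~Giacomini, \emph{Effectiveness of the Bendixson--Dulac theorem}, arXiv:2101.03874, 2021.

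\bibitem{GS} A.~Guillamon and M.~Sabatini, \emph{Geometric tools to determine the hyperbolicity of limit cycles}, J. Math. Anal. Appl., 331 (2007), pp.~986--1000.

\bibitem{KK} H.~K. Khalil and P.~V. Kokotovi\'c, \emph{$D$-stability and multi-parameter singular perturbation}, SIAM J. Control Optim., 17 (1979), pp.~56--65.

\bibitem{Mas} J.~L. Massera, \emph{Sur un th\'eor\`eme de G.~Sansone sur l'\'equation de Li\'enard}, Boll. Un. Mat. Ital. (3), 9 (1954), pp.~367--369.

\bibitem{Pais} D.~Pais, P.~M. Hogan, T.~Schlegel, N.~R. Franks, N.~E. Leonard, and J.~A.~R. Marshall, \emph{A mechanism for value-sensitive decision-making}, PLoS ONE, 8 (2013), e73216.

\bibitem{Rev} P.~B. Reverdy, \emph{A route to limit cycles via unfolding the pitchfork with feedback}, in Proc. American Control Conference, 2019.

\bibitem{RK} P.~Reverdy and D.~E. Koditschek, \emph{A dynamical system for prioritizing and coordinating motivations}, SIAM J. Appl. Dyn. Syst., 17 (2018); arXiv:1703.01662. References are to the arXiv text.

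\bibitem{RVK} P.~B. Reverdy, V.~Vasilopoulos, and D.~E. Koditschek, \emph{Motivation dynamics for autonomous composition of navigation tasks}, IEEE Trans. Robotics, 37 (2021).

\bibitem{SV} M.~Sabatini and G.~Villari, \emph{On the uniqueness of limit cycles for Li\'enard equation: the legacy of G.~Sansone}, arXiv:1101.2761, 2011.

\bibitem{Seeley} T.~D. Seeley, P.~K. Visscher, T.~Schlegel, P.~M. Hogan, N.~R. Franks, and J.~A.~R. Marshall, \emph{Stop signals provide cross inhibition in collective decision-making by honeybee swarms}, Science, 335 (2012), pp.~108--111.

\bibitem{TR} C.~Thompson and P.~Reverdy, \emph{Drive-based motivation for coordination of limit cycle behaviors}, in Proc. IEEE Conference on Decision and Control, 2019.

\bibitem{Tik} A.~N. Tikhonov, \emph{Systems of differential equations containing small parameters in the derivatives}, Mat. Sb., 31(73) (1952), pp.~575--586.

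\end{thebibliography}

\end{document}
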